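\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\IZ}{\mathbb Z}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IR}{\mathbb R}
\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}
\newcommand{\ko}{\mathcal O}
\newcommand{\pol}{\underline{d}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pr}{pr}

\title[Translations and polarization types]{Translations and Polarization Types of Generalized Kummer Fibrations}
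\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Mathematics Subject Classification 14J42, 14D06, 14K05}

\begin{document}

\begin{abstract}
We give a short proof of Wieneck's formula for the polarization type of a Lagrangian fibration of generalized Kummer type. Two integral cohomology classes of degree three identify the kernel of the polarization of a fiber with an explicit group of automorphisms of the total space. No classification of the fibrations up to deformation is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about the polarization which a Lagrangian fibration induces on its fibers.

Let $X$ be an irreducible holomorphic symplectic manifold of dimension $2n\geq 4$, projective or not. A \emph{Lagrangian fibration} $f:X\to\IP^n$ is a surjective holomorphic map whose fibers are connected and Lagrangian. A smooth fiber $F$ is an abelian variety, and some K\"ahler class of $X$ restricts to a primitive integral class on $F$. The type of this polarization is the \emph{polarization type} $\pol(f)$. B.~Wieneck introduced this invariant in \cite{Wie16} and found it to be principal for manifolds of $\mathrm{K3}^{[n]}$--type. For the generalized Kummer type he obtained the following result \cite[Thm.~1.1]{Wie18}, of which we give a new proof.

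\begin{theo}[Theorem \ref{final}, Proposition \ref{examples}]\label{main}
Let $X$ be of generalized Kummer type, let $f:X\to\IP^n$ be a Lagrangian fibration and put $\lambda=c_1(f^*\ko_{\IP^n}(1))$. Let $d=\Div(\lambda)$ be the positive generator of the ideal $(\lambda,H^2(X,\IZ))$, where $(\cdot,\cdot)$ is the Beauville--Bogomolov form. Then $d^2\mid n+1$ and
$$\pol(f)\ =\ \Bigl(1,\dots,1,d,\frac{n+1}{d}\Bigr).$$
Conversely, every positive integer $d$ with $d^2\mid n+1$ arises from such a fibration in dimension $2n$.
\end{theo}

Wieneck deforms $f$ to a Beauville--Mukai system and computes the type there. The first step rests on the monodromy group, a canonical orbit of embeddings into the Mukai lattice, a complete monodromy invariant for isotropic classes and the global Torelli theorem. The second is a study of abelian subvarieties of Jacobians and of their endomorphisms.

We omit both steps and work on the given fiber. The type of a polarization $\theta$ can be read off from the kernel of the isogeny $\phi_\theta:F\to F^\vee$, and we determine this kernel. The Fujiki relation provides a rational polarization $\theta$ with $\int_F\theta^n/n!=n+1$. The group $(\IZ/(n+1))^4$ acts on $X$, and a commutator computation shows that a subgroup
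$$G\ \cong\ (\IZ/d)^2\oplus\bigl(\IZ/\tfrac{n+1}{d}\bigr)^2$$
acts on $F$ by translations. The main new point is Proposition \ref{key}. It uses two integral classes of degree three on a symmetric product of a torus to show that $\theta$ is integral and that $G\subset\ker\phi_\theta$. Both groups have order $(n+1)^2$, so they are equal.

Besides classical facts, the proof of the formula quotes three things: the lattice $H^2(X,\IZ)$ with its Fujiki relation, the deformation invariance of the automorphisms acting trivially on $H^2$, and the primitivity of $\lambda$, which is an input of \cite{Wie18} as well. Moduli spaces of sheaves appear only as the examples for the last sentence of Theorem \ref{main}.

The closest earlier work is by Y.-J.~Kim \cite{Kim21}, who discovered that $\ker\phi_\theta$ consists of automorphisms of $X$. He builds on Wieneck's results and deforms to explicit examples. We prove this relation directly and deduce the type from it. Commutator pairings of line bundles on manifolds of Kummer type were computed by K.~O'Grady \cite{OG22}, and Lemma \ref{commutator} is a case of his computation, with a topological proof. Lemma \ref{restriction} is known in degree two \cite[Lem.~2.2]{Mat16}, and for projective $X$ it is part of a theorem of Shen--Yin and Voisin \cite{SY22}. Lemma \ref{normalform} and the examples of section \ref{secbm} are those of \cite{Wie18}, which follows Markman \cite{Mar14}. We prove all of these statements below.

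\medskip
\noindent\textbf{Structure of the paper.} Section \ref{secprelim} states the quoted facts and fixes coordinates. The class $\theta$ is defined in section \ref{secres} and the group $G$ in section \ref{secgroup}. Section \ref{seckey} relates the two. Section \ref{secbm} contains the examples, and the polarization type is read off in section \ref{secfinal}.

\section{Generalized Kummer manifolds and their fibrations}\label{secprelim}

Throughout, $n\geq2$ and $N:=n+1$.

\subsection{The generalized Kummer manifold}
Let $S$ be an abelian surface. The manifold $K_n(S)$ parametrizes the subschemes of $S$ of length $N$ whose points add up to zero. Let $\rho:K_n(S)\to S^{(N)}$ be the Hilbert--Chow map to the symmetric product. The group $\Gamma:=S[N]$ of $N$--torsion points acts faithfully on both spaces by translation, and $\rho$ is equivariant.

For $\eta\in H^k(S,\IZ)$ with $k>0$ there is an \emph{integral} class $\eta^{(N)}\in H^k(S^{(N)},\IZ)$ whose pullback to $S^N$ is $\sum_j\pr_j^*\eta$. To see this, represent $\eta$ by a map $c$ from $S$ to a commutative topological group which is a $K(\IZ,k)$. Then the map $\sum_j c\circ\pr_j$ factors through $S^{(N)}$. We put $\mu(\eta):=\rho^*\eta^{(N)}$. Recall also that the rational cohomology of $S^{(N)}$ injects into that of $S^N$.

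Let $\ko^{[N]}$ be the tautological bundle with fiber $H^0(\ko_Z)$ at $Z\in K_n(S)$ and let $\delta:=-c_1(\ko^{[N]})$. By \cite[Prop.~8]{Bea83} and \cite[4.3.1]{Yos01} there is an orthogonal decomposition
\begin{equation}\label{lattice}
\begin{gathered}
H^2(K_n(S),\IZ)=\mu\bigl(H^2(S,\IZ)\bigr)\oplus\IZ\delta,\\
(\mu(\eta),\mu(\eta'))=\int_S\eta\eta',\qquad(\delta,\delta)=-2N .
\end{gathered}
\end{equation}
For classes $x$ of degree two the Fujiki relation reads, see e.g.\ \cite{Rap08},
\begin{equation}\label{fujiki}
\int x^{2n}\ =\ N\,\frac{(2n)!}{2^n\,n!}\,(x,x)^n .
\end{equation}

\subsection{Deformations}
Let $X$ be of \emph{generalized Kummer type}, i.e.\ deformation equivalent to $K_n(S)$. In a family of irreducible holomorphic symplectic manifolds, the automorphisms which are trivial on $H^2$ form a local system of groups acting on the family \cite[Thm.~2.1]{HT13}. The elements of $\Gamma$ are such automorphisms \cite[Prop.~3.1]{HT13}. Join $X$ to $K_n(S)$ by a chain of families over discs and apply Ehresmann's theorem with connections averaged over $\Gamma$. This gives a $\Gamma$--equivariant diffeomorphism $X\cong K_n(S)$ preserving the orientation and the Beauville--Bogomolov form.

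We therefore regard $X$ as the differentiable manifold $K_n(S)$ with another complex structure. The group $\Gamma$ acts holomorphically, and it preserves the symplectic form $\sigma$ because it is trivial on $H^2$. The map $\rho:X\to S^{(N)}$ will be used only as a continuous map.

\subsection{Lagrangian fibrations}
Fix a Lagrangian fibration $f:X\to\IP^n$ and put $L:=f^*\ko_{\IP^n}(1)$, $\lambda:=c_1(L)$ and $d:=\Div(\lambda)$. As $f_*\ko_X=\ko_{\IP^n}$, we have $h^0(L)=N$ and $f$ is given by the complete linear system $|L|$. Since $\lambda^{2n}=0$, the class $\lambda$ is isotropic by \eqref{fujiki}.

\begin{theo}\label{primitive}
The class $\lambda$ is primitive in $H^2(X,\IZ)$.
\end{theo}

This holds for every Lagrangian fibration over $\IP^n$, whatever the deformation type of $X$, by Kamenova--Verbitsky \cite[Thm.~1.6]{KV26} and, independently, by Kim--Oguiso--Shinder \cite[Thm.~1.1]{KOS26} together with \cite{KV19}. For the generalized Kummer type it is older. There the linear system of a nontrivial nef isotropic line bundle $L_0$ defines a rational Lagrangian fibration \cite[Cor.~1.1]{Mat17}, so $L=L_0^k$ with $k>0$ gives $n+1=h^0(L_0^k)\geq\binom{n+k}{n}$ and $k=1$.

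We identify cohomology classes on a torus with alternating forms on its first homology. The integral classes are the forms which take integer values on the lattice.

\begin{lem}\label{normalform}
We have $d^2\mid N$. There are a basis $e_1,\dots,e_4$ of $H_1(S,\IZ)$, with dual basis $x_1,\dots,x_4$ satisfying $\int_Sx_1x_2x_3x_4=1$, and an integer $b$ coprime to $d$ such that
$$\lambda=d\,\mu(\xi)+b\,\delta,\qquad\xi=x_1x_2+\frac{b^2N}{d^2}\,x_3x_4 .$$
\end{lem}

\begin{proof}
Since $\lambda$ is primitive and isotropic, we can write $\lambda=a\,\mu(\xi)+b\,\delta$ with $\xi$ primitive, $a>0$ and $\gcd(a,b)=1$. The normal form of alternating forms gives a basis in which $\xi=x_1x_2+m\,x_3x_4$ with $m\in\IZ$. Changing the sign of $e_4$ if necessary, we have $\int_Sx_1x_2x_3x_4=1$. By \eqref{lattice}, isotropy means $a^2m=b^2N$, hence $a^2\mid N$. As $H^2(S,\IZ)$ is unimodular, $d=\gcd(a,2Nb)=a$.
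\end{proof}

\section{Restriction to a smooth fiber}\label{secres}

Let $F=f^{-1}(t)$ be a smooth fiber, $\omega$ a K\"ahler form on $X$ and $T$ the tangent bundle of $\IP^n$. For $v\in T_t$, contract $\sigma$ with a lift of $v$ along $F$ and restrict to $F$. Since $F$ is Lagrangian, the resulting holomorphic one--form $\sigma_v$ does not depend on the lift, and $v\mapsto\sigma_v$ is a trivialization $T_t\otimes\ko_F\cong\Omega^1_F$.

\begin{lem}\label{restriction}
The restriction $H^k(X,\IC)\to H^k(F,\IC)$ has rank one for $k=2$ and is zero for $k=3$.
\end{lem}

\begin{proof}
The holomorphic forms on $X$ are polynomials in $\sigma$, so the classes of type $(k,0)$ restrict to zero. By conjugation it remains to consider $H^{1,q}(X)=H^q(X,\Omega^1_X)$ for $q=1,2$. We integrate along the fibers, as suggested by Matsushita's isomorphism $R^qf_*\ko_X\cong\Omega^q_{\IP^n}$ \cite{Mat05}, which itself is not needed.

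Let $p:\Omega^1_X\cong T_X\to f^*T$ be given by $\sigma$ and the differential of $f$. Along $F$ this is the restriction $\Omega^1_X|_F\to\Omega^1_F\cong T_t\otimes\ko_F$. For a Dolbeault representative $\alpha$ of a class in $H^q(X,\Omega^1_X)$, consider the direct image current
$$\tau(\alpha)\ :=\ f_*\bigl(p(\alpha)\wedge\sigma^q\wedge\omega^{n-q}\bigr).$$
The form in brackets is $\bar\partial$--closed of type $(n+q,n)$ with values in $f^*T$. So $\tau(\alpha)$ is a $\bar\partial$--closed current of type $(q,0)$ with values in $T$, that is, a holomorphic section of $\Omega^q_{\IP^n}\otimes T$ on all of $\IP^n$. It depends only on the class of $\alpha$.

Near $t$ the direct image is integration along the fibers. When we contract with lifts of $v_1,\dots,v_q\in T_t$ and restrict to $F$, each factor $\sigma$ must absorb one of the vectors, because $\sigma|_F=0$. Hence
$$\tau(\alpha)(v_1,\dots,v_q)\ =\ \pm\,q!\int_Fp(\alpha)\wedge\sigma_{v_1}\wedge\dots\wedge\sigma_{v_q}\wedge\omega^{n-q}.$$
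The forms $\sigma_{v_1}\wedge\dots\wedge\sigma_{v_q}$ span $H^{q,0}(F)$, and $\omega^{n-q}$ pairs this space perfectly with $H^{0,q}(F)$. So $\tau(\alpha)=0$ implies that the class of $\alpha$ restricts to zero on $F$. The rank of the restriction on $H^{1,q}(X)$ is thus at most $h^0(\Omega^q_{\IP^n}\otimes T)$.

Since $H^0(\Omega^q_{\IP^n}(1))=0$, the Euler sequence embeds $H^0(\Omega^q_{\IP^n}\otimes T)$ into $H^1(\Omega^q_{\IP^n})$. This space has dimension one for $q=1$ and vanishes for $q=2$. Finally, the class of $\omega|_F$ is not zero.
\end{proof}

\begin{cor}\label{theta}
There is a K\"ahler class $\theta\in H^2(F,\IQ)$ such that
$$x|_F=(x,\lambda)\,\theta\quad\text{for all }x\in H^2(X,\IR),\qquad\text{and}\qquad\frac1{n!}\int_F\theta^n=N .$$
\end{cor}

\begin{proof}
The class of $F$ is $\lambda^n$. Apply \eqref{fujiki} to $x+s\lambda$ and compare the coefficients of $s^n$ to get
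$$\int_Fx^n=n!\,N\,(x,\lambda)^n .$$
By Lemma \ref{restriction} the class $x|_F$ is a multiple of $[\omega]|_F$, so it vanishes if and only if $(x,\lambda)=0$. Put $\theta:=x|_F/(x,\lambda)$ for any rational $x\notin\lambda^\perp$. Both formulas follow. The class $\theta$ is K\"ahler because $([\omega],\lambda)>0$, the class $\lambda$ being effective and nonzero.
\end{proof}

\section{A group of translations}\label{secgroup}

Write $\Gamma=\frac1NH_1(S,\IZ)/H_1(S,\IZ)$ and define an alternating pairing on $\Gamma$ by
$$e(g,h)\ :=\ \exp\bigl(2\pi i\,N d\cdot\xi(g,h)\bigr).$$
By Lemma \ref{normalform},
$$e\Bigl(\frac{e_1}N,\frac{e_2}N\Bigr)=\exp\Bigl(\frac{2\pi i\,d}N\Bigr),\qquad e\Bigl(\frac{e_3}N,\frac{e_4}N\Bigr)=\exp\Bigl(\frac{2\pi i\,b^2}d\Bigr),$$
and the first two generators are orthogonal to the last two. These roots of unity have order $N/d$ and $d$. Hence the radical $G\subset\Gamma$ of $e$ is
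\begin{equation}\label{radical}
G\ =\ \Bigl\langle\frac{e_1}d,\ \frac{e_2}d,\ \frac{e_3}{N/d},\ \frac{e_4}{N/d}\Bigr\rangle\ \cong\ (\IZ/d)^2\oplus\bigl(\IZ/\tfrac Nd\bigr)^2 .
\end{equation}
In particular $|G|=[\Gamma:G]=N^2$.

Every $g\in\Gamma$ fixes $\lambda$, and $\Pic(X)\subset H^2(X,\IZ)$. So we can choose a holomorphic lift $\tilde g$ of $g$ to the line bundle $L$.

\begin{lem}\label{commutator}
We have $\tilde g\tilde h=e(g,h)^{\pm1}\,\tilde h\tilde g$, with a sign independent of $g,h\in\Gamma$.
\end{lem}

\begin{proof}
We first construct continuous lifts with these commutators. Let $M$ be a smooth complex line bundle on $S$ with $c_1(M)=d\cdot\xi$, and give it a connection with translation invariant curvature. Parallel transport along straight lines lifts the translation by $v\in H_1(S,\IR)$ to $M$. The commutator of the lifts of $v$ and $w$ is the holonomy around a parallelogram, which is the constant $\exp(\pm2\pi i\,d\cdot\xi(v,w))$.

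The bundle $M^{\boxtimes N}$ and the induced lifts descend to a topological line bundle $M^{(N)}$ on $S^{(N)}$, where the commutator is the $N$--th power of this constant. The action of $\Gamma$ lifts to an action on $\ko^{[N]}$. The line bundle
$$\rho^*M^{(N)}\otimes(\det\ko^{[N]})^{-b}$$
has first Chern class $\lambda$, as $H^2(X,\IZ)$ is torsion free, so it is topologically isomorphic to $L$. This gives continuous lifts $\hat g$ to $L$ with commutators $e(g,h)^{\pm1}$.

Now fix $g$ and $h$. As $X$ is simply connected, $\tilde g=\hat g\circ\exp(\varphi)$ and $\tilde h=\hat h\circ\exp(\psi)$ with continuous functions $\varphi,\psi:X\to\IC$. The commutator of $\tilde g$ and $\tilde h$ is a holomorphic function, hence constant. It differs from the commutator of $\hat g$ and $\hat h$ by the factor $\exp(\chi)$, where
$$\chi=(\varphi\circ h-\varphi)-(\psi\circ g-\psi).$$
So $\exp(\chi)$ is constant, and therefore $\chi$ is constant. The sum of $\chi$ over a $\Gamma$--orbit is zero, hence $\chi=0$.
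\end{proof}

\begin{prop}\label{translations}
The group $G$ preserves every fiber of $f$ and acts faithfully on $F$ by translations.
\end{prop}

\begin{proof}
The first claim follows by the usual argument for theta groups. Let $U_g$ be the operator induced by $\tilde g$ on $V:=H^0(X,L)$. By Lemma \ref{commutator},
$$U_gU_hU_g^{-1}=e(g,h)^{\pm1}\,U_h .$$
Let $h$ run through representatives of $\Gamma/G$. The $U_h$ are common eigenvectors of these conjugations with distinct characters, so they are linearly independent. There are $N^2=\dim\End(V)$ of them, so they span $\End(V)$. For $g\in G$ the operator $U_g$ commutes with all of them and is therefore a scalar. Thus $f\circ g=f$.

As $g\in G$ preserves $f$ and $\sigma$, it fixes all the forms $\sigma_v$, so $g|_F$ is a translation. Suppose that $g|_F$ is the identity. At a point of $F$ the differential of $g$ is then the identity on the tangent and on the normal space of $F$. Having finite order, it is the identity, and so is $g$.
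\end{proof}

\section{Two integral classes of degree three}\label{seckey}

Choose an origin and write $F=\Lambda_\IR/\Lambda$ with $\Lambda=H_1(F,\IZ)$. By Proposition \ref{translations} we have $F/G=\Lambda_\IR/\Lambda'$ for a lattice $\Lambda'\supset\Lambda$ with $\Lambda'/\Lambda\cong G$.

\begin{prop}\label{key}
We have $\theta(\Lambda,\Lambda')\subset\IZ$.
\end{prop}

\begin{proof}
Let $G$ act on $F\times S$ by $g\cdot(Z,s)=(Z+g,\,s-g)$. The quotient is a torus. Its lattice $\Pi$ contains $\Lambda\oplus H_1(S,\IZ)$. The first projection maps $\Pi$ onto $\Lambda'$, and the second maps it onto the lattice spanned by the four vectors in \eqref{radical}. Hence the linear forms
$$y_1:=d\cdot x_1,\qquad y_2:=d\cdot x_2$$
define a surjection $\Pi\to\IZ^2$, and they extend to a basis $y_1,\dots,y_{2n+4}$ of $\mathrm{Hom}(\Pi,\IZ)$.

Consider the continuous map
$$a:F\times S\longrightarrow S^{(N)},\qquad(Z,s)\longmapsto\rho(Z)+s ,$$
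which translates all points of the cycle $\rho(Z)$ by $s$. It factors through $(F\times S)/G$. So the pullback of any integral class under $a$ takes integer values on $\Pi$.

Let $x,y,z\in H^1(S,\IZ)$. Under the translation map $S^N\times S\to S^N$, the class $\sum_j\pr_j^*(xyz)$ pulls back to $\sum_j(\pr_j^*x+x)(\pr_j^*y+y)(\pr_j^*z+z)$. We expand this product and use that $\mu$ vanishes in degree one, since $H^1(X,\IZ)=0$. In $H^3(F\times S,\IQ)$ we obtain
$$a^*(xyz)^{(N)}=\mu(xyz)|_F+\mu(yz)|_F\,x+\mu(zx)|_F\,y+\mu(xy)|_F\,z+N\,xyz .$$
The first term is zero by Lemma \ref{restriction}. For $\eta\in H^2(S,\IZ)$, Corollary \ref{theta} gives $\mu(\eta)|_F=d\cdot\bigl(\int_S\xi\eta\bigr)\theta$. Take $(x,y,z)=(x_i,x_3,x_4)$ with $i=1,2$. Then $\int_S\xi x_3x_4=1$ and $\xi x_ix_3=\xi x_4x_i=0$. We conclude that the two forms
$$a^*(x_ix_3x_4)^{(N)}\ =\ \theta\wedge y_i+N\,x_ix_3x_4,\qquad i=1,2,$$
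are integral on $\Pi$.

Let $u\in\Lambda$, and view $\ell:=\theta(u,\cdot)$ as a linear form on $\Pi$ through the first projection. Contracting the two forms with $(u,0)\in\Pi$ shows that $\ell\wedge y_1$ and $\ell\wedge y_2$ are integral on $\Pi$. Write $\ell=\sum_jc_jy_j$ with $c_j\in\IQ$. The first condition gives $c_j\in\IZ$ for $j\neq1$, and the second gives $c_1\in\IZ$. So $\ell$ is integral on $\Pi$, which means $\theta(u,\Lambda')\subset\IZ$.
\end{proof}

\section{Beauville--Mukai systems with prescribed divisibility}\label{secbm}

For the examples we use a theorem of K.~Yoshioka \cite[Thm.~0.2 and 4.1]{Yos01}, in the following special case. Let $S$ be an abelian surface of Picard number one and $D$ an ample divisor with $D^2=2N\geq6$. Equip the even cohomology of $S$ with the Mukai pairing
$$\bigl((r,c,s),(r',c',s')\bigr)=c\cdot c'-rs'-r's$$
and put $v:=(0,[D],1)$. Let $K(v)$ be the moduli space of stable sheaves $E$ with $\ch(E)=v$ and $\det E=\ko_S(D)$, for which the zero--cycle $c_2(E)$ adds up to $0$ in $S$. It carries a universal sheaf $\mathcal E$, since $\chi(E)=1$. The theorem says that $K(v)$ is a projective manifold of generalized Kummer type of dimension $2n$, and that
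$$\Theta_v:v^\perp\longrightarrow H^2(K(v),\IZ),\qquad(r,c,s)\longmapsto\bigl[\pr_{K(v)*}\bigl(\ch(\mathcal E)\cdot\pr_S^*(r,-c,s)\bigr)\bigr]_{H^2},$$
is an isomorphism of lattices.

\begin{prop}\label{examples}
For every positive integer $d$ with $d^2\mid N$ there is a Lagrangian fibration $f:X\to\IP^n$ of generalized Kummer type with $\Div(c_1(f^*\ko_{\IP^n}(1)))=d$.
\end{prop}

\begin{proof}
Choose $S$ with $\NS(S)=\IZ\beta$, where $\beta$ is a polarization of type $(1,N/d^2)$, and let $D$ have class $d\cdot\beta$. Then $D^2=2N$ and $|D|\cong\IP^n$. The Fitting support defines a morphism $f:K(v)\to|D|$.

All curves on $S$ have positive square, so $|D|$ is base point free by Reider's theorem \cite{Rei88}, and a general $C\in|D|$ is smooth. The stable sheaves with Chern character $v$ and support $C$ are the line bundles on $C$ with $\chi=1$. On these, the sum of $c_2$ is the natural homomorphism $\Jac(C)\to S$, up to sign and translation. Its fibers are nonempty and connected, because $H_1(C,\IZ)\to H_1(S,\IZ)$ is onto by the Lefschetz hyperplane theorem. So $f$ is surjective, and by Stein factorization all its fibers are connected. Such a map is Lagrangian by Matsushita's theorem \cite{Mat99,Mat00}.

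The Fitting support of $\mathcal E$ is the pullback of the universal curve in $S\times|D|$. Hence $c_1(\mathcal E)=[D]+\lambda$, where $\lambda=c_1(f^*\ko_{\IP^n}(1))$, and therefore $\Theta_v(0,0,1)=\lambda$. A vector $(r,c,s)$ lies in $v^\perp$ if and only if $r=d\,(\beta\cdot c)$, and its pairing with $(0,0,1)$ is $-r$. As $\beta$ is primitive in the unimodular lattice $H^2(S,\IZ)$, the product $\beta\cdot c$ takes every integer value. So $\Div(\lambda)=d$.
\end{proof}

\section{Computation of the polarization type}\label{secfinal}

We return to an arbitrary Lagrangian fibration $f:X\to\IP^n$ of generalized Kummer type, with the notation of sections \ref{secprelim}--\ref{seckey}. By Lemma \ref{normalform} we know that $d^2\mid n+1$.

\begin{theo}\label{final}
The class $\theta$ is a primitive polarization of $F$ with $\ker\phi_\theta=G$, and
$$\pol(f)\ =\ \Bigl(1,\dots,1,d,\frac{n+1}d\Bigr).$$
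\end{theo}

\begin{proof}
By Proposition \ref{key} the K\"ahler class $\theta$ is integral, so it is a polarization of some type $(d_1,\dots,d_n)$. The same proposition shows that $G=\Lambda'/\Lambda$ is contained in
$$\ker\phi_\theta\ =\ \{w\in\Lambda_\IR\mid\theta(\Lambda,w)\subset\IZ\}/\Lambda\ \cong\ \bigoplus_{i=1}^n(\IZ/d_i)^2 .$$
By Corollary \ref{theta} we have $d_1\cdots d_n=\frac1{n!}\int_F\theta^n=N$. So both groups have order $N^2$ and they coincide. Since $d$ divides $N/d$, comparing invariant factors with \eqref{radical} gives
$$(d_1,\dots,d_n)=(1,\dots,1,d,N/d).$$
Here $d_1=1$. This is clear for $n\geq3$, and for $n=2$ the relation $d^2\mid3$ forces $d=1$. Hence $\theta$ is primitive.

By Corollary \ref{theta}, every K\"ahler class of $X$ restricts to a positive multiple of $\theta$. If this restriction is integral and primitive, it equals $\theta$. So $\pol(f)$ is the type of $\theta$.
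\end{proof}

Together with Proposition \ref{examples}, this proves Theorem \ref{main}.

\end{document}
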